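\documentclass[preprint,onecolumn,12pt,pre]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\expt}{\mathrm{expt}}

\begin{document}
\title{Does the Second Law Keep the Entropy of a Glass Above Its Equilibrium Value?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gujrati has argued that the second law forces the entropy of any system under isobaric cooling to stay above that of the equilibrated state. We show by a solvable example that this is not so, and then determine exactly which entropy histories are possible. We fix an arbitrary finite-range lattice spin system, initially in equilibrium away from phase coexistence, and a temperature protocol that begins with cooling. We prove that a continuous history of the enthalpy, the internal variables and the Gibbs entropy per site can be produced to arbitrary accuracy by translation-invariant, finite-range, single-spin dynamics with detailed balance if and only if it obeys the Clausius inequality and the static bounds on the entropy. The accuracy is uniform in time and in the size of the system, and no control other than the temperature of the medium is used. This gives the optimal lower bound on the entropy during cooling, which always lies below the equilibrium entropy by an extensive amount. It also gives the exact interval of entropies compatible with a calorimetric record. Finally, for independent two-level units with kinetic constraints, we prove that the original bound holds for all mobilities and cooling protocols precisely when the graph of the constraints has no directed cycle.
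\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Entropy Bound in Vitrification}

Consider a system $\Sigma$ that starts in equilibrium at a temperature $T_{\ini}$ and exchanges heat at fixed pressure with a large medium of temperature $T_0(t)$. We set $k_{\mathrm B}=1$ and write $\beta=1/T_0$ and $\beta_{\ini}=1/T_{\ini}$. If $H$ and $S$ are the enthalpy and entropy of $\Sigma$, the second law for the system and the medium together is the Clausius inequality
\begin{equation}
d_{\mathrm i}S\equiv dS-\beta(t)\,dH\geq0. \label{Clausius}
\end{equation}
One consequence is classical: the calorimetric entropies measured on cooling and on reheating bound the entropy of a glass from below and from above \cite{Bestul,Langer}.

A second consequence was proposed by Gujrati \cite{Guj}. The theorem of that work states that any system under isobaric cooling satisfies
\begin{equation}
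S(t)\geq S_{\eq}(T_0(t)), \label{GB}
\end{equation}
so that isothermal relaxation approaches equilibrium from above. The theorem was directed against the view of Gupta, Mauro and coworkers \cite{GM}, in which the entropy drops below $S_{\eq}$ at the glass transition and rises during relaxation. This line of argument was developed further in \cite{Guj2,Guj3}. Since Eq.~(\ref{GB}) is meant to hold whatever the kinetics, it raises a definite question. Given the microstates of a material and their enthalpies, what is the strongest statement about $S(t)$ that is valid for all physically consistent kinetics?

\subsection{Other Approaches to Relaxation}

There are reasons to expect that the answer is not Eq.~(\ref{GB}). Under detailed balance the energy relaxes monotonically after an infinitesimal quench \cite{Prados}. After a finite quench, however, Klich \emph{et al.} \cite{Klich} found that the temperature of a mean-field antiferromagnet can overshoot that of the bath. Schilling \emph{et al.} \cite{Schilling} cooled a body below its surroundings with a passive thermoelectric circuit. These are particular mechanisms, and they leave open how far the effect can go in a given material with local dynamics.

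General converses to the second law are known in the resource theory of thermodynamics. There the free energy governs the conversion of many independent copies of a state \cite{Brandao}, and of ergodic states of a lattice system \cite{Faist}. The latter result is the closest to ours. It concerns the end points of a process, and it allows an agent to apply arbitrary energy-conserving unitaries to the entire system and a bath. The Markovian versions \cite{Lostaglio,Czartowski,Son} use externally scheduled two-level thermalizations, supplemented in \cite{Czartowski,Son} by an auxiliary memory or catalyst. Stahl, Lake and Khemani \cite{Stahl} have recently simulated arbitrary local stochastic dynamics by local means, but with a specially designed Hamiltonian that is driven or coupled to two baths. None of these resources is available in vitrification. The Hamiltonian is given, there is a single medium, and after a quench the system evolves by itself.

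\subsection{Summary of Results}

In Sect.~\ref{Sect_Test} we give an example that meets the assumptions of \cite{Guj} and violates Eq.~(\ref{GB}). Sections~\ref{Sect_Second} and \ref{Sect_Attain} lead to our main result, Theorem~\ref{Thm_Main}. For every finite-range lattice system, it identifies the histories that local dynamics with detailed balance can produce: they are those that obey Eq.~(\ref{Clausius}) and whose entropy stays between zero and the microcanonical entropy. The theorem covers the whole time dependence and any finite set of internal variables. In Sect.~\ref{Sect_Bounds} we deduce the optimal replacement for Eq.~(\ref{GB}) (Theorem~\ref{Thm_Bound}) and the optimal calorimetric bounds (Theorem~\ref{Thm_Cal}). In Sect.~\ref{Sect_Valid} we find exactly which patterns of kinetic constraints among two-level units guarantee Eq.~(\ref{GB}) (Theorem~\ref{Thm_Graph}). The entropy is always the Gibbs entropy $S=-\sum p\ln p$, which is the one advocated in \cite{Guj}.

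\section{A Test of the Assumptions behind the Bound\label{Sect_Test}}

The derivation in \cite{Guj} assumes internal equilibrium. This means that $S=S(H,\xi)$ for an internal variable $\xi$, and it defines an instantaneous temperature and an affinity by $1/T=\partial S/\partial H$ and $A/T=\partial S/\partial\xi$. The derivation also uses
\begin{equation}
\dot H\leq0,\qquad T(t)\geq T_0,\qquad A\dot\xi\geq0 . \label{Assume}
\end{equation}

Let $\Sigma$ consist of many independent units with three states. States $1$ and $2$ have enthalpy $0$, and state $3$ has enthalpy $1$. The rates are $1$ for $3\to1$, $e^{-\beta}$ for $1\to3$, and $\delta$ in each direction between $1$ and $2$. They obey detailed balance. Per unit, $H=p_3$ and $\xi=p_2$ determine the distribution, so internal equilibrium is exact, with $1/T=\ln(p_1/p_3)$ and $A/T=\ln(p_1/p_2)$.

We quench from $e^{-\beta_{\ini}}=1/2$, where $p=(2/5,2/5,1/5)$, to $e^{-\beta}=1/999$. The combinations $U=p_3-e^{-\beta}p_1$ and $V=p_1-p_2$ satisfy
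\[
\dot U=-(1+e^{-\beta})U+e^{-\beta}\delta V,\qquad \dot V=U-2\delta V,
\]
with $U(0)>0$ and $V(0)=0$. The off-diagonal coefficients are non-negative, so $U>0$ and $V\geq0$ at all times. Since $\dot H=-U$ and $\dot\xi=\delta V$, we have $p_1\geq p_2\geq2/5>p_3$. Hence $0<1/T<\beta$, and all of Eq.~(\ref{Assume}) holds.

Let $\phi(p)=-p\ln p-(1-p)\ln(1-p)$. For $\delta=0$ the entropy per unit tends to
\[
\phi(2/5)+\tfrac35\,\phi(10^{-3})<0.678 .
\]
By continuity in $\delta$, it is below $0.68$ at some finite time for every small $\delta>0$. It then tends to $S_{\eq}$, which exceeds $\ln2>0.69$ because all three equilibrium probabilities are below $1/2$.

\begin{conclusion}
Internal equilibrium, the second law and Eq.~(\ref{Assume}) do not imply Eq.~(\ref{GB}). The entropy can fall below $S_{\eq}$ and rise again while the enthalpy decreases and $T(t)>T_0$.
\end{conclusion}

The step of \cite{Guj} that fails is the evaluation of the entropy gained by the medium in a complete relaxation. This gain is $\beta(H_{\ini}-H_{\eq})$. It is equated there with the value $S_{\ini}-S_{\eq}$ along a reversible path, but it exceeds that value by the entropy generated in the quench.

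\section{Consequences of the Second Law for a Lattice System\label{Sect_Second}}

\subsection{The System, the Medium and the Dynamics}

Let $\Sigma$ be a cubic torus of $N$ sites in dimension $d\geq1$, with a spin taking values in $\{0,\ldots,q-1\}$ at each site. Distances are measured in the maximum norm. Let $X=(H,\Xi)$ be a finite list of extensive variables. Each is the sum over all translates of a function of spins at mutual distance at most $r$. The first is the enthalpy of the microstate. The others, if any, may be the volume or internal variables. We write $x=(h,\xi)$ for their densities, $s$ for the entropy density, and $z=(x,s)$.

We use the following standard facts \cite{Lanford,Follmer}. The limit $\psi(\lambda)=\lim N^{-1}\ln\sum e^{-\lambda\cdot X}$ exists and is the same for cubes with any boundary condition. The function $\sigma(x)=\inf_\lambda[\psi(\lambda)+\lambda\cdot x]$ is concave and upper semicontinuous. It is non-negative on a compact convex set and $-\infty$ elsewhere, and its maximum is $\ln q$. It is the microcanonical entropy: if $X_B$ is the sum of the terms inside a cube $B$ of $m$ sites, then
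\begin{equation}
\lim_{\eta\to0}\lim_{m\to\infty}\frac1m\ln\#\{\text{states of }B:\ |X_B/m-x|<\eta\}=\sigma(x), \label{Count}
\end{equation}
where the inner limit may be taken as either an upper or a lower limit. The set
\[
\mathcal R=\{(x,s):0\leq s\leq\sigma(x)\}
\]
is compact and convex. The equilibrium states at $\beta$ are the maximizers of $s-\beta h$ on $\mathcal R$, and the maximum is $\psi(\beta)\equiv\psi(\beta,0)$.

We make two assumptions. First, the maximizer $z_{\ini}$ at $\beta_{\ini}>0$ is unique, so that there is no phase coexistence initially. Second, some change of a single spin alters $H$. The variance of $H$ in the Gibbs distribution is then at least a constant times $N$, locally uniformly in $\beta$. To see this, condition on all spins outside a sparse sublattice; the remaining spins are independent, and each contributes on average a variance bounded below. Thus $\psi(\beta)$ is strictly convex, and $z_{\ini}$ is not a maximizer at any $\beta\neq\beta_{\ini}$.

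A \emph{protocol} is a left-continuous, piecewise Lipschitz function $\beta(t)$ on $[0,\tau]$, with finitely many jumps and with values in a compact subset of $(0,\infty)$. We require it to begin with cooling: on some interval $[0,t_*]$ with $t_*>0$ it is Lipschitz and non-decreasing, and it exceeds $\beta_{\ini}$ on $(0,t_*]$. Later reheating is allowed. A \emph{cooling protocol} is non-decreasing throughout. This covers a single quench, stepwise cooling and continuous cooling.

A \emph{kinetic rule} assigns a rate $W_\beta(\omega\to\omega')$ to every change of a single spin. The rates must be strictly positive, continuous in $\beta$, translation invariant, and independent of $N$. They may depend only on the spins within a finite distance of the one that changes, and they must obey detailed balance,
\[
e^{-\beta H(\omega)}W_\beta(\omega\to\omega')=e^{-\beta H(\omega')}W_\beta(\omega'\to\omega).
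\]
An example is the Glauber rate $1/(1+e^{\beta[H(\omega')-H(\omega)]})$. Time enters only through $\beta(t)$, so the rates are constant after a quench. We start from the Gibbs distribution at $\beta_{\ini}$, solve the master equation, and set $z_N(t)=(\langle X\rangle,S)/N$.

A continuous history $z(t)$ is \emph{attainable} if for every $\varepsilon>0$ there is a kinetic rule such that
\[
\sup_{0\leq t\leq\tau}|z_N(t)-z(t)|\leq\varepsilon\qquad\text{for all sufficiently large }N .
\]

\subsection{Admissible Histories}

We call a continuous history \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[A1.] $z(0)=z_{\ini}$, and $z(t)\in\mathcal R$ for all $t$.
\item[A2.] The generated entropy $g(t)=s(t)-s_{\expt}(t)$ is non-decreasing, where $s_{\expt}(t)=s_{\ini}+\int_0^t\beta\,dh$ is the calorimetric entropy.
\end{enumerate}
The Stieltjes integral exists because $h$ is continuous and $\beta$ has bounded variation. It is given by
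\begin{equation}
\int_0^t\beta\,dh=\beta(t)[h(t)-h(0)]-\int_0^t[h-h(0)]\,d\beta . \label{Parts}
\end{equation}

Every distribution satisfies $S\geq0$ and the Gibbs inequality $S-\lambda\cdot\langle X\rangle\leq\ln\sum e^{-\lambda\cdot X}$. Hence all limit points of $z_N(t)$ lie in $\mathcal R$. At $t=0$ equality holds for $\lambda=(\beta_{\ini},0)$, so $z_N(0)\to z_{\ini}$. With $j_{\omega\omega'}=p(\omega)W_\beta(\omega\to\omega')$, detailed balance gives the usual form \cite{Schnakenberg} of Eq.~(\ref{Clausius}),
\[
\frac{dS}{dt}-\beta\frac{d\langle H\rangle}{dt}=\frac12\sum_{\omega,\omega'}(j_{\omega\omega'}-j_{\omega'\omega})\ln\frac{j_{\omega\omega'}}{j_{\omega'\omega}}\geq0 .
\]
By Eq.~(\ref{Parts}), its integrated form survives uniform limits.

\begin{conclusion}\label{Con_Nec}
Every attainable history is admissible.
\end{conclusion}

\subsection{Cooling}

Consider an admissible history on an initial interval where $\beta$ is non-decreasing, and put $u=h-h_{\ini}$. Since $z_{\ini}$ maximizes $s-\beta_{\ini}h$, and since $g\geq0$, we have
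\begin{equation}
\beta(t)u(t)-\int_{[0,t)}u\,d\beta\ \leq\ s(t)-s_{\ini}\ \leq\ \beta_{\ini}u(t). \label{Sandwich}
\end{equation}
Suppose that $u$ has a positive maximum $M$, first reached at time $t$. Then $u<M$ on $[0,t)$. The measure $d\beta$ has mass at most $\beta(t)-\beta_{\ini}$ there, and this difference is positive. The integral is therefore strictly less than $[\beta(t)-\beta_{\ini}]M$, which contradicts Eq.~(\ref{Sandwich}). Thus $u\leq0$, and the integral is non-positive.

\begin{conclusion}\label{Con_Cool}
As long as the medium has only been cooled, $h(t)\leq h_{\ini}$ and
\begin{equation}
s_{\ini}-\beta(t)[h_{\ini}-h(t)]\leq s(t)\leq s_{\ini}. \label{Chord}
\end{equation}
\end{conclusion}

This argument uses only the second law and the initial equilibrium, so it is not restricted to lattice systems.

\section{Attaining an Admissible History\label{Sect_Attain}}

We now prove the converse of Conclusion~\ref{Con_Nec}. Fix a protocol, an admissible history $z(t)$ and $\varepsilon>0$. We first replace the history by a polygon along which the entropy generation is strictly positive. We then build a finite cell that follows the polygon by converting its blocks of spins one at a time. Only the block being converted can reach equilibrium, so the cell as a whole stays far from it. Finally, we let the configuration itself decide where the cells lie, which makes the rule translation invariant.

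Driving a reversible sequence of steps by a free energy bias is the idea of Bennett's Brownian computer \cite{Bennett}. Cutting a random configuration into pieces at rare patterns is the marker method of ergodic theory \cite{Keane}.

\subsection{A Polygon with Positive Entropy Generation}

Choose $\beta_1\in(\beta_{\ini},\beta(t_*))$ and put $t_0=\inf\{t:\beta(t)>\beta_1\}$. Then $t_0<t_*$, $\beta(t_0)\geq\beta_1$, and $\beta>\beta_1$ on $(t_0,t_*]$. We take $\beta_1$ so close to $\beta_{\ini}$ that $|z(t)-z_{\ini}|\leq\varepsilon/3$ for $t\leq t_0$.

Since $z_{\ini}$ is not a maximizer at $\beta(t_0)$, the relative interior of $\mathcal R$ contains a point $(x^\circ,s^\circ)$ with $s^\circ-s_{\ini}>\beta(t_0)(h^\circ-h_{\ini})$. The affine hull of $\mathcal R$ contains the $s$ direction, so $(x^\circ,s^\circ+\gamma t)$ stays in the relative interior for $t\leq\tau$ if $\gamma>0$ is small. Define
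\[
z^\theta(t)=(1-\theta)z(t)+\theta\,(x^\circ,s^\circ+\gamma t),
\]
with $\theta>0$ so small that $|z^\theta-z|\leq\varepsilon/3$. This curve lies in a compact subset of the relative interior, and it generates entropy at a rate of at least $\theta\gamma$. By Eq.~(\ref{Chord}) it also satisfies
\begin{equation}
s^\theta(t_0)-s_{\ini}>\beta(t_0)[h^\theta(t_0)-h_{\ini}]. \label{First}
\end{equation}

For a large integer $K$, let $\Delta=(\tau-t_0)/K$ and $t_k=t_0+k\Delta$. Let $I_k=[t_k-\Delta,t_{k+1}+\Delta]\cap[t_0,\tau]$. We seek points $z_k=(x_k,s_k)$ and a number $\kappa>0$ such that
\begin{equation}
s_{k+1}-s_k-\beta(t)(h_{k+1}-h_k)\geq\kappa\qquad\text{for }t\in I_k,\quad 0\leq k<K. \label{Strict}
\end{equation}
Put $z_0=z_{\ini}$ and $z_1=z^\theta(t_1)$. For large $K$, the case $k=0$ follows from Eq.~(\ref{First}) by continuity.

If $k\geq1$ and $I_k$ contains no jump of $\beta$, put $z_{k+1}-z_k=z^\theta(t_{k+1})-z^\theta(t_k)$. The left side of Eq.~(\ref{Strict}) is then at least
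\[
\theta\gamma\Delta+\int_{t_k}^{t_{k+1}}[\beta(t')-\beta(t)]\,dh^\theta(t').
\]
Integration by parts bounds the integral by a constant times $\Delta$ times the oscillation of $h^\theta$ on $[t_k,t_{k+1}]$. This is $o(\Delta)$ uniformly in $k$, so the sum is at least $\theta\gamma\Delta/2$ for large $K$.

If $I_k$ contains a jump, put $x_{k+1}=x_k$ and $s_{k+1}=s_k+\theta\gamma\Delta$. There are at most four such $k$ for each jump, so $\max_{k\geq1}|z_k-z^\theta(t_k)|\to0$ as $K\to\infty$. We fix $K$ large, and let $\hat z(t)$ equal $z_{\ini}$ for $t\leq t_0$ and interpolate linearly between the values $\hat z(t_k)=z_k$.

\begin{conclusion}\label{Con_Poly}
The polygon $\hat z$ is uniformly within $\varepsilon$ of $z$ and satisfies Eq.~(\ref{Strict}). Its vertices $z_1,\ldots,z_K$ lie in the relative interior of $\mathcal R$, so that $0<s_k<\sigma(x_k)$ for $k\geq1$.
\end{conclusion}

\subsection{A Single Cell}

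A \emph{cell} is a cube of side $L=ab+(a+1)w$, where $a\geq3$ and $w=\lceil\sqrt b\,\rceil$. It contains $n+1=a^d$ cubic \emph{blocks} of $m=b^d$ sites each. Corridors of width $w$ separate the blocks from one another and from the outside. One site at the center of an inner corridor crossing is the \emph{flag}. The blocks and the flag are \emph{mobile}. The other sites form the \emph{frame}, whose spins are held fixed.

We take $b\to\infty$ at fixed $n$, so that $(n+1)m/L^d\to1$. All $o(m)$ terms below are uniform in the state of the frame and in $\beta$ over its compact range. For large $b$, no term of $X$ couples two blocks, or a block and the flag, or a mobile site and the outside. The conditional Gibbs distribution $\mu_\beta$ of the mobile spins is thus a product over the blocks and the flag. The terms that touch a block add up to $X_B+o(m)$.

\emph{Sets of block states.} Let $\eta_m\to0$ sufficiently slowly, and call $\{|X_B/m-x_k|<\eta_m\}$ the $k$th shell. By Eq.~(\ref{Count}) and $s_k<\sigma(x_k)$, we can choose disjoint sets $\mathcal A_1,\ldots,\mathcal A_K$ of block states, with $\mathcal A_k$ inside the $k$th shell and $|\mathcal A_k|=\lceil e^{ms_k}\rceil$. It suffices to choose them in order of increasing $s_k$. Let $\mathcal A_0$ be the zeroth shell with these sets removed.

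At $\beta_{\ini}$, the zeroth shell has probability tending to one, by Eq.~(\ref{Count}) and the uniqueness of the maximizer. Each $\mathcal A_k$ with $k\geq1$ has exponentially small probability, because $z_k$ is not the maximizer. Hence $\mathcal A_0$ has probability tending to one. Each of its states has probability $e^{-ms_{\ini}+o(m)}$, so $|\mathcal A_0|=e^{ms_0+o(m)}$. For every $k\geq0$, the partition function of a block restricted to $\mathcal A_k$ is therefore
\begin{equation}
Z_\beta(\mathcal A_k)=e^{m(s_k-\beta h_k)+o(m)}, \label{Weight}
\end{equation}
and each state has conditional probability $e^{-ms_k+o(m)}$ within $\mathcal A_k$. The unrestricted partition function is $e^{m\psi(\beta)+o(m)}$.

\emph{Stages.} Number the blocks modulo $n+1$. For $0\leq j\leq Kn$, let $\mathcal M_j$ be the set of cell states in which
\begin{enumerate}
\item[(a)] the flag equals $j\bmod2$;
\item[(b)] block $j$, the \emph{active} block, is arbitrary;
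\item[(c)] block $i$ lies in $\mathcal A_{\lfloor(i-1)/n\rfloor}$ for $i=j+1,\ldots,j+n$. These are the \emph{stored} blocks.
\end{enumerate}
To $\mathcal M_0$ we add all states that have every block in $\mathcal A_0$, whatever the flag. If $j=kn+l$ with $0\leq l<n$, then $n-l$ stored blocks lie in $\mathcal A_k$ and $l$ lie in $\mathcal A_{k+1}$.

The sets $\mathcal M_j$ are disjoint. The added states belong to no later stage, since every later stage has a stored block outside $\mathcal A_0$. Apart from these, consecutive stages differ in the flag. If $j'\geq j+2$, at least one of the blocks $i=j+1,j+2$ is stored at both stages. Its index in the list (c) for $j'$ is at least $i+n+1$, so the two stages place it in different sets $\mathcal A_k$.

\emph{Fast moves.} Within $\mathcal M_j$, each spin of the active block changes at $\Gamma$ times the Glauber rate, provided the new state is also in $\mathcal M_j$. In $\mathcal M_0$ the flag may change on the same terms. These moves obey detailed balance. Their connected components, which we call \emph{classes}, are labeled by $j$ and the states of the stored blocks.

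\emph{Slow moves.} For $j<Kn$, call a state of $\mathcal M_j$ an \emph{exit} if its active block lies in $\mathcal A_{\lfloor j/n\rfloor+1}$. Changing the flag of an exit to $(j+1)\bmod2$ gives a state of $\mathcal M_{j+1}$. Let $\nu_j$ be the conditional probability of the exits within a class under $\mu_\beta$. It depends on $\beta$ and the frame, but not on the stored blocks. We give this change of the flag the rate $\lambda_j/\nu_j$, where
\[
\lambda_0=\frac n\Delta\min\{1,(\beta-\beta_1)_+\},\qquad \lambda_j=\frac n\Delta\quad(j\geq1),
\]
and $v_+=\max\{v,0\}$. The reverse rate is fixed by detailed balance. There are no other moves.

\subsection{Evolution of the Cell}

We first eliminate the fast moves by the usual averaging argument \cite{Yin}. Write the master equation as $\dot p=p(\Gamma F_t+G_t)$, where $F_t$ and $G_t$ contain the fast and slow moves. Let $\Pi_t$ replace the distribution within each class by the conditional Gibbs distribution at $\beta(t)$. Then $F_t\Pi_t=\Pi_tF_t=0$. Between jumps of $\beta$, the difference $\tilde p=p-p\Pi_t$ obeys
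\[
\frac{d\tilde p}{dt}=\Gamma\tilde pF_t+pG_t(1-\Pi_t)-p\dot\Pi_t .
\]
The last two terms are bounded independently of $\Gamma$ and, like $\tilde p$, sum to zero on each class. Each class is finite and is connected by moves whose rates in $F_t$ are bounded below. By Doeblin's argument, the evolution generated by $\Gamma F_t$ contracts such vectors exponentially, at a rate proportional to $\Gamma$. Thus $\int_0^\tau\|\tilde p\|\,dt=O(1/\Gamma)$. By Gronwall's inequality, the class probabilities converge uniformly in time, as $\Gamma\to\infty$, to those of the chain whose rates are the slow rates averaged over each class.

This chain moves from stage $j$ to stage $j+1$ at rate $\lambda_j$. When it does, block $j+1$ is released, and block $j$ is stored with the current Gibbs distribution conditioned on $\mathcal A_{k+1}$, where $k=\lfloor j/n\rfloor$. The total rate of return is the same from every class of $\mathcal M_{j+1}$, because $\mu_\beta$ is a product. By detailed balance and Eq.~(\ref{Weight}), it equals
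\begin{equation}
\lambda_j\frac{\mu_\beta(\mathcal M_j)}{\mu_\beta(\mathcal M_{j+1})}
=\lambda_j\exp\{-m[s_{k+1}-s_k-\beta(h_{k+1}-h_k)]+o(m)\}. \label{Back}
\end{equation}

We may condition the initial distribution $\mu_{\beta_{\ini}}$ on all blocks lying in $\mathcal A_0$, at a cost in total variation that vanishes as $m\to\infty$. The cell then starts at stage $0$. Consider the averaged chain with the returns suppressed, and let $J(t)$ be its stage. This is a pure birth process whose law depends neither on $m$ nor on the frame. As $n\to\infty$, the time of its first jump tends to $t_0$ in probability. The later jumps form a Poisson process of rate $n/\Delta$, stopped at stage $Kn$. The law of large numbers gives
\begin{equation}
\sup_{t\leq\tau}\left|\frac{J(t)}n-\frac{(t-t_0)_+}\Delta\right|\to0\qquad\text{in probability}. \label{LLN}
\end{equation}
Let $\epsilon_n\to0$ be the probability that this supremum exceeds $1/2$. Outside that event, $J(t)=j+1$ implies $t\in I_{\lfloor j/n\rfloor}$, and Eq.~(\ref{Strict}) applies to Eq.~(\ref{Back}). We can therefore couple the chains with and without returns so that they agree on $[0,\tau]$, except with probability at most
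\[
\epsilon_n+\frac{n\tau}\Delta\,e^{-m\kappa+o(m)} .
\]

In the chain without returns, the stored blocks are independent once the jump times are given, and each has a conditioned Gibbs distribution. Given $J(t)=kn+l$, every possible state of the stored blocks thus has probability
\[
\exp\{-m[(n-l)s_k+ls_{k+1}]+o(m)\},
\]
and it contributes $m[(n-l)x_k+lx_{k+1}]+o(m)$ to $X$. The stage label adds at most $\ln(Kn+1)=o(m)$ to the entropy. The active block and the flag add $O(m)$ to the entropy and to $X$, however they are distributed within a class.

Let $z_{\mathrm{cell}}(t)$ consist of the mean of the terms of $X$ that touch mobile sites and the entropy of the mobile spins, both divided by $L^d$. Without returns we have found
\[
z_{\mathrm{cell}}(t)=\big\langle\hat z\big(t_0+\Delta J(t)/n\big)\big\rangle+O(1/n)+o(1),
\]
where the last term vanishes as $m\to\infty$. By Eq.~(\ref{LLN}), the average tends to $\hat z(t)$ uniformly as $n\to\infty$.

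It remains to account for the three changes of distribution made above: the averaging, the initial conditioning and the suppression of returns. A change of size $v$ in total variation alters $X/L^d$ by $O(v)$. By Fano's inequality it alters the entropy by at most $vL^d\ln q+\ln2$. All three changes are therefore negligible. Since the frame has finitely many states, one value of $\Gamma$ serves for all of them.

\begin{conclusion}\label{Con_Cell}
One can fix $n$ so that, for every sufficiently large $b$ and a suitable $\Gamma$, the cell started from $\mu_{\beta_{\ini}}$ satisfies $|z_{\mathrm{cell}}(t)-\hat z(t)|\leq\varepsilon$ for all $t\leq\tau$ and every state of the frame.
\end{conclusion}

\subsection{Translation Invariance}

Let $\ell\geq L$. A site $y$ is a \emph{marker} if all spins in $y+[0,\ell)^d$ are $0$. Let $\rho_-$ and $\rho_+$ be the least and greatest conditional probabilities of this event at $\beta_{\ini}$, given the spins outside that cube. The interaction is bounded and of finite range, so there are constants $c,C>0$, independent of $\ell$ and $N$, with
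\[
\rho_+\leq e^{-c\ell^d},\qquad \rho_+/\rho_-\leq e^{C\ell^{d-1}} .
\]
Put $R=\lceil\ell^2\rho_-^{-1/d}\rceil$, and take the side of the torus much larger than $R$. The \emph{anchor} of a site $y$ is the lexicographically first marker in $y+[-R,R]^d$, if there is one. We declare $y+[0,L)^d$ to be a cell if all its sites have the same anchor $\alpha$ and $y-\alpha\in L\mathbb Z^d$. Distinct cells are disjoint, since overlapping cells would have the same anchor and belong to the same grid.

Most sites lie in a cell. The box $y+[-R,R]^d$ contains the base points of at least $(R/\ell)^d\geq\ell^d/\rho_-$ disjoint cubes of side $\ell$. The probability that it contains no marker is thus at most $e^{-\ell^d}$. The probability of a marker at a distance between $R-L$ and $R+L$ from $y$ is
\[
O(LR^{d-1}\rho_+)=O\big(L\,\ell^{2d}e^{C\ell^{d-1}}/R\big).
\]
This tends to zero as $\ell\to\infty$, because $R\geq e^{c\ell^d/d}$. If neither event occurs, all sites within distance $L$ of $y$ see the same nonempty set of markers, and $y$ lies in a cell.

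Call a cell \emph{live} if each of its $2^d$ corner cubes of side $w$ contains a nonzero spin. These cubes are part of the frame. The expected number of all-zero cubes of side $w$ is at most $Ne^{-cw^d}$. The expected fraction of sites in cells that are not live is therefore at most $L^de^{-cw^d}$, which tends to zero as $b\to\infty$. We choose $b$, with its $\Gamma$, and then $\ell$, so that the expected fraction of sites outside live cells is at most $\varepsilon/\mathrm{diam}\,\mathcal R$.

A cube of side $\ell$ that contains a mobile site of a cell contains a whole corner cube of that cell. Indeed, an interval of at least $L$ integers that meets $[w,L-w)$ contains either $[0,w)$ or $[L-w,L)$. Consequently, changing the mobile spins of live cells can neither create nor destroy a marker. It leaves the cells, their frames and the set of live cells unchanged. The microstates thus split into \emph{components}, in each of which the mobile spins of the live cells are arbitrary and all other spins are fixed. Conditioned on a component, the initial Gibbs distribution is the product of the distributions $\mu_{\beta_{\ini}}$ of its live cells.

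We now run the cell dynamics in every live cell and freeze all other spins. The resulting rates are translation invariant, have range at most $R+L+\ell$, and obey detailed balance. The probabilities of the components are constant in time, and within a component the cells evolve independently. The chain rule for the entropy gives
\[
z_N(t)-z_N(0)=\frac{L^d}N\Big\langle\sum_{\text{live cells}}[z_{\mathrm{cell}}(t)-z_{\mathrm{cell}}(0)]\Big\rangle ,
\]
where the average is over components. By Conclusion~\ref{Con_Cell}, this is within $3\varepsilon$ of $\hat z(t)-z_{\ini}$. Since $z_N(0)\to z_{\ini}$, Conclusion~\ref{Con_Poly} shows that $|z_N(t)-z(t)|\leq5\varepsilon$ for all $t\leq\tau$ and all large $N$.

\subsection{Ergodicity}

To make all rates positive, we add $\delta$ times the Glauber rate to every single-spin change. This yields a kinetic rule, and it makes the dynamics irreducible on each torus. Start the old and new processes from the same microstate, and couple them so that they move together at the largest possible rate. Let $v(t)$ be the probability that they disagree at a given site. A new disagreement requires either an added move or an existing disagreement within the range of the rule. Hence $\dot v\leq q\delta+C'v$, with $C'$ independent of $N$ and $\delta$, and
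\[
v(t)\leq q\delta\tau e^{C'\tau}.
\]
The two values of $\langle X\rangle/N$ differ by $O(v)$. By subadditivity of the conditional entropy and Fano's inequality at each site, the two values of $S/N$ differ by at most $\phi(v)+v\ln q$. For small $\delta$, therefore, $|z_N(t)-z(t)|\leq6\varepsilon$ for all $t\leq\tau$ and all large $N$. As $\varepsilon$ was arbitrary, this and Conclusion~\ref{Con_Nec} establish our main result.

\begin{theorem}\label{Thm_Main}
For every lattice system and every protocol of Sect.~\ref{Sect_Second}, a continuous history of the enthalpy, the internal variables and the entropy per site is attainable if and only if it is admissible.
\end{theorem}

\begin{remark}
The Hamiltonian has not been modified, and no degrees of freedom have been added. The theorem applies, for example, to the nearest-neighbor Ising ferromagnet prepared above its critical temperature. It also applies to independent spins in a field, so the effects that follow have nothing to do with crystallization or any other phase transition.
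\end{remark}

\section{Optimal Entropy Bounds and Calorimetry\label{Sect_Bounds}}

\subsection{The Entropy during Cooling}

Fix a cooling protocol and a time $t>0$, and write $\beta=\beta(t)$. Let $z_{\eq}$ be an equilibrium state at $\beta$, and let $\bar\sigma(h)=\max_\xi\sigma(h,\xi)$ on its domain $[h_{\min},h_{\max}]$. By Eq.~(\ref{Chord}), the point $(h(t),s(t))$ lies in the compact convex set
\begin{equation}
\mathcal L=\big\{(h,s):\ [s_{\ini}-\beta(h_{\ini}-h)]_+\leq s\leq\bar\sigma(h)\big\}. \label{Lens}
\end{equation}
Since $z_{\ini}$ is not a maximizer at $\beta$,
\begin{equation}
D\equiv\beta(h_{\ini}-h_{\eq})-(s_{\ini}-s_{\eq})>0 . \label{Diss}
\end{equation}
Also $s_{\eq}\geq\psi(\beta)+\beta h_{\min}>0$, because the middle expression is a non-negative, non-increasing and strictly convex function of $\beta$. Thus $\mathcal L$ contains the point $(h_{\eq},[s_{\eq}-D]_+)$, whose entropy is strictly below $s_{\eq}$. No point of $\mathcal L$ with $h\geq h_{\eq}$ has a lower entropy than this one.

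Conversely, take a point of $\mathcal L$ with $s>s_{\ini}-\beta(h_{\ini}-h)$, and choose $\xi$ so that $(h,\xi,s)\in\mathcal R$. By left-continuity, the strict inequality also holds with $\beta$ replaced by $\beta(t')$ for $t'$ slightly less than $t$. Consider the history that waits at $z_{\ini}$, moves along a straight line to $(h,\xi,s)$ just before $t$, and remains there. It is admissible, hence attainable, and its enthalpy never increases. Such points are dense in $\mathcal L$, and in its part with $h\geq h_{\eq}$, as one sees by mixing with $(h_{\eq},s_{\eq})$. We obtain the replacement for Eq.~(\ref{GB}).

\begin{theorem}\label{Thm_Bound}
Under any cooling protocol, the closure of the set of attainable values of $(h(t),s(t))$ is $\mathcal L$. If $h_*$ is the least enthalpy in $\mathcal L$, the optimal bounds on the entropy are
\begin{equation}
s_*\equiv[s_{\ini}-\beta(h_{\ini}-h_*)]_+\ \leq\ s(t)\ \leq\ s_{\ini},
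\end{equation}
and $s_*<s_{\eq}$. Among histories whose enthalpy is non-increasing and satisfies $h(t)\geq h_{\eq}$, the optimal lower bound is $[s_{\eq}-D]_+$, which is also below $s_{\eq}$.
\end{theorem}

For a given system, these bounds depend only on the initial and current temperatures. The quantity $D$ is the entropy generated per site by a quench followed by complete relaxation, which is the term identified at the end of Sect.~\ref{Sect_Test}. If $h_*>h_{\min}$, then $s_*=\bar\sigma(h_*)$. This is the entropy of the colder equilibrium state whose free energy $h-T_0s$ equals that of the initial state. Such pairs of states are called equidistant in \cite{Lapolla}.

\begin{remark}
Take a single quench. Choose a point on the segment from $(h_{\eq},[s_{\eq}-D]_+)$ to $(h_{\ini},s_{\ini})$, near its first end, and lift it to $\mathcal R$. Along the two straight legs from $z_{\ini}$ through this point to $z_{\eq}$, the enthalpy decreases and $s-\beta h$ does not. Every system of Sect.~\ref{Sect_Second} therefore has an attainable relaxation in which the enthalpy falls throughout, while the entropy drops below $s_{\eq}$ and then rises to it.
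\end{remark}

\subsection{The Entropy Compatible with a Calorimetric Record}

Now allow reheating, take $\Xi$ empty, and suppose that the enthalpy $h(t)$ of an attainable history has been measured on $[0,\tau]$. Then $s_{\expt}$ is known. By Theorem~\ref{Thm_Main}, the attainable entropies with this record are exactly the functions $s_{\expt}+g$, where $g$ is continuous and non-decreasing, $g(0)=0$, and
\[
-s_{\expt}\leq g\leq\bar\sigma(h)-s_{\expt}.
\]
Monotonicity places every such $g$ between
\begin{equation}
g_-(t)=\max_{t'\leq t}\,[-s_{\expt}(t')]_+\qquad\text{and}\qquad
g_+(t)=\min_{t\leq t'\leq\tau}\,[\bar\sigma(h(t'))-s_{\expt}(t')]. \label{gpm}
\end{equation}
Both functions are non-decreasing. Both are continuous, since a concave upper semicontinuous function on a closed interval is continuous. At least one allowed $g$ exists, so $g_-\leq g_+$. It follows that both obey the two constraints and vanish at $t=0$. They are therefore allowed, as are their convex combinations.

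\begin{theorem}\label{Thm_Cal}
The attainable entropies at time $t$ that are compatible with a given enthalpy record fill exactly the interval
\[
s_{\expt}(t)+g_-(t)\ \leq\ s(t)\ \leq\ s_{\expt}(t)+g_+(t).
\]
\end{theorem}

When $s_{\expt}$ stays non-negative, $g_-=0$. The bound $s\geq s_{\expt}$ of \cite{Bestul,Langer,Guj} then cannot be improved without information about the kinetics.

The classical upper bound \cite{Bestul,Langer} is the term $t'=\tau$ in Eq.~(\ref{gpm}), for a run that ends in equilibrium. For smooth data, the expression being minimized has derivative $[\bar\sigma'(h)-\beta]\dot h$. This is positive while the sample absorbs heat with its enthalpy below the equilibrium value. If the return to equilibrium ends in this way, as in the usual hysteresis loop, the bound in Theorem~\ref{Thm_Cal} on the entropy of the glass is strictly tighter than the classical one.

\section{Kinetic Constraints that Enforce the Original Bound\label{Sect_Valid}}

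Equation~(\ref{GB}) can still be true for kinetic reasons. Consider finitely many two-level units $\omega_y\in\{0,1\}$ with $H=\sum_y e_y\omega_y$ and $e_y>0$. The equilibrium probability of excitation is $\pi_y(\beta)=1/(1+e^{\beta e_y})<1/2$. Unit $y$ is redrawn from its equilibrium distribution at a rate $c_y(\omega,\beta)\geq0$, its mobility, which is continuous in $\beta$. A directed graph without loops specifies the constraints: $c_y$ may depend only on $\beta$ and on the units to which $y$ points.

Suppose that the graph has no directed cycle. Order the units so that each points only to earlier ones. As is familiar for oriented models \cite{Cancrini,Hartarsky}, the units preceding $y$ evolve independently of the initial value and the updates of $y$. Given their entire history, the probability $p_y$ that $\omega_y=1$ obeys
\[
\dot p_y=-c_y(t)\,[p_y-\pi_y(\beta(t))],\qquad p_y(0)=\pi_y(\beta_{\ini}).
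\]
It is thus a weighted average of past equilibrium values, and under cooling it lies in $[\pi_y(\beta(t)),1/2]$. Averaging over histories, the same holds if we condition only on the present states of the earlier units. Since $\phi$ increases on $[0,1/2]$, the chain rule gives $S(t)\geq\sum_y\phi(\pi_y(\beta(t)))=S_{\eq}$.

Suppose instead that there is a cycle $1\to2\to\cdots\to n\to1$, with $n\geq2$. Fix $\beta>\beta_{\ini}$, and let $f$ be the ratio of the distribution to the Gibbs distribution at $\beta$. Put $\chi_y=\omega_y-\pi_y$ and $v_y=\pi_y(1-\pi_y)$, evaluated at $\beta$. Let $E_y$ be the operation that redraws unit $y$; it averages $f$ over $\omega_y$ with the equilibrium weights. On the cycle, let $Q_y^a$ redraw unit $y$ only if $\omega_{y+1}=a$. For $u$ independent of $\omega_y$,
\[
Q_y^au=u,\qquad Q_y^0(\chi_yu)=\omega_{y+1}\chi_yu,\qquad Q_y^1(\chi_yu)=(1-\omega_{y+1})\chi_yu .
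\]
Any finite sequence of these operations can be approximated under cooling. To do so, quench to an inverse temperature just below $\beta$ and then increase it linearly to $\beta$. Let the required mobilities be large in successive disjoint subintervals of this narrow range, and zero elsewhere.

Applying $E_y$ for every $y\neq1$ to the initial state gives $f=1+\alpha\chi_1$, with $\alpha>0$. The operations $Q_1^0,\ldots,Q_{n-1}^0$, in this order, turn $\chi_1$ into
\[
\sum_{k=1}^{n-1}\pi_{k+1}\,\chi_1\cdots\chi_k+\chi_1\cdots\chi_n .
\]
Next, $Q_n^1$ followed by $E_1$ removes the sum and leaves $-v_1\chi_2\cdots\chi_n$. Finally, for $k=n,\ldots,3$, the operation $Q_{k-1}^0$ followed by $E_k$ replaces $\chi_k$ by $v_k$. We arrive at
\[
f=1-\alpha\,\chi_2\prod_{k\leq n,\ k\neq2}v_k .
\]
This is a product distribution in which unit $2$ is less excited than in equilibrium and all other units are in equilibrium. Hence $S<S_{\eq}$. The inequality is strict, so it persists under a sufficiently good approximation of the operations, even with a small positive constant added to all mobilities.

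\begin{theorem}\label{Thm_Graph}
For independent two-level units with any given gaps $e_y>0$ and any $\beta_{\ini}>0$, Eq.~(\ref{GB}) holds for all mobilities and all cooling protocols if and only if the graph of the constraints has no directed cycle.
\end{theorem}

In particular, Eq.~(\ref{GB}) holds for unconstrained two-level systems with any distribution of barriers, and for the East and North-East models in a box with fixed boundary spins.

\section{Discussion and Conclusions}

The second law does not keep the entropy of a cooled system above its equilibrium value. What it guarantees is the bound of Theorem~\ref{Thm_Bound}. By Theorem~\ref{Thm_Main}, the further requirements of detailed balance, ergodicity, translation invariance and finite-range single-spin moves add no restriction on the macroscopic history. Any stronger statement needs more specific knowledge of the kinetics, of which Theorem~\ref{Thm_Graph} is an example.

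These results separate two claims in the debate on entropy loss. A loss of Gibbs entropy without a corresponding release of heat violates Eq.~(\ref{Clausius}), and on this point we agree with \cite{Guj,Goldstein}. The calorimetric lower bound on the entropy of a glass also stands, and it is optimal. On the other hand, an entropy that lies below $S_{\eq}$ and rises during isothermal relaxation violates nothing. A theory cannot be rejected on that ground alone.

The scope of Theorem~\ref{Thm_Main} should be kept in mind. It concerns classical lattice systems at positive temperatures. The kinetic rule is designed for the given protocol, history and accuracy, and its range, though independent of $N$, is very large. We do not claim that laboratory glasses approach the extreme histories. The example of Sect.~\ref{Sect_Test} shows that an extensive violation of Eq.~(\ref{GB}) needs no long range, but the largest violation possible at a prescribed range remains open.

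\end{document}
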